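\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gen}[1]{\left\langle #1\right\rangle}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\sm}{\smallsetminus}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A combination theorem for Anosov subgroups\\ with intersecting limit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under a separability hypothesis, we determine exactly when finitely many relatively Anosov subgroups have finite index subgroups which generate a relatively Anosov group. Without separability the criterion fails, already for two convex cocompact subgroups of $\SU(3,1)$.
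\end{abstract}

\tableofcontents

\section{Introduction}

A combination theorem gives conditions under which several discrete groups generate a discrete group of the same kind. The subject goes back to Klein and Maskit \cite{Ma}. In the \emph{virtual} combination theorems one may first replace the given groups by subgroups of finite index. Baker and Cooper \cite{BC} proved such a theorem for two geometrically finite Kleinian groups with separable intersection and compatible parabolic subgroups. Versions for two subgroups of a hyperbolic or relatively hyperbolic group are due to Gitik \cite{Gi}, Mart\'inez-Pedroza \cite{MP} and Mart\'inez-Pedroza--Sisto \cite{MPS}. Minasyan and Mineh \cite{MM} replaced the compatibility of parabolic subgroups by separability assumptions on the ambient relatively hyperbolic group.

Let $G$ be a connected semisimple Lie group with finite center and no compact factors, and let $P$ be a proper parabolic subgroup conjugate to its opposite. Limit sets $\Lambda(\cdot)$ are taken in the flag manifold $\F=G/P$, and ``Anosov'' means $P$-Anosov. Dey, Kapovich and Leeb proved the following.

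\begin{thm}[\cite{DKL}]\label{thm:DKL}
If residually finite Anosov subgroups $\Gamma_1,\dots,\Gamma_n<G$ have pairwise antipodal limit sets, then suitable finite index subgroups $\Gamma_i'<\Gamma_i$ generate an Anosov subgroup, which is their free product.
\end{thm}

Ping-pong criteria for free products, amalgams and HNN extensions were later found by Dey and Kapovich \cite{DK1,DK2}; see also \cite{DGK}, and \cite{TW} for convergence groups. The closest predecessor of our result is the theorem of Dey and Tsouvalas, which allows two Anosov groups to intersect.

\begin{thm}[{\cite[Theorem 2.1]{DT}}]\label{thm:DT}
Let $\Gamma_1,\Gamma_2<G$ be Anosov, with $H=\Gamma_1\cap\Gamma_2$ quasiconvex and separable in both. If $\Lambda(\Gamma_1)\sm\Lambda(H)$ is antipodal to $\Lambda(\Gamma_2)\sm\Lambda(H)$, then suitable finite index subgroups $\Gamma_i'$ containing $H$ generate an Anosov subgroup isomorphic to $\Gamma_1'*_H\Gamma_2'$.
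\end{thm}

We treat any number of groups, with any pattern of intersections, and we allow cusps. So let $\Gamma_1,\dots,\Gamma_n$ be \emph{relatively} Anosov, and put $\Lambda_i=\Lambda(\Gamma_i)$. A \emph{cusp group} is a regular subgroup of $G$ with a single limit point. The terminology is reviewed in section \ref{sec:background}.

\begin{defn}\label{def:adm}
The family $\Gamma_1,\dots,\Gamma_n$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(C1)] Any two distinct points of $\Lambda_1\cup\dots\cup\Lambda_n$ are antipodal.
\item[(C2)] Each point of $\Lambda_i\cap\Lambda_j$ is conical for $\Gamma_i\cap\Gamma_j$, or parabolic for both $\Gamma_i$ and $\Gamma_j$.
\item[(C3)] For each flag $p$, the stabilizers of $p$ in those $\Gamma_i$ for which $p$ is parabolic have finite index subgroups lying in a common cusp group.
\end{enumerate}
\end{defn}

For Anosov groups this says that each pair satisfies the hypotheses of Theorem \ref{thm:DT} other than separability. A relatively Anosov group is \emph{QCERF} if each of its relatively quasiconvex subgroups is separable, i.e.\ is an intersection of finite index subgroups.

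\begin{thm}[Combination theorem]\label{thm:main}
Let $\Gamma_1,\dots,\Gamma_n<G$ be QCERF relatively Anosov subgroups. There exist finite index subgroups $\Gamma_i'<\Gamma_i$ with $\gen{\Gamma_1',\dots,\Gamma_n'}$ relatively Anosov if and only if the family is admissible. If the family is admissible and all $\Gamma_i$ are Anosov, then $\gen{\Gamma_1',\dots,\Gamma_n'}$ can be taken Anosov.
\end{thm}

No ambient discrete group is assumed, and the parabolic subgroups need not be compatible in the sense of \cite{BC}. Free groups, surface groups, cubulated Anosov groups and geometrically finite subgroups of $\mathrm{PSL}(2,\mathbb C)$ are QCERF (see \cite{Ag}), so for them the criterion is unconditional.

When the common cusps are commensurable, less separability is needed and we can identify the resulting group. Write $\Gamma_I=\bigcap_{i\in I}\Gamma_i$ for nonempty $I\subset\{1,\dots,n\}$.

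\begin{thm}\label{thm:structure}
Let $\Gamma_1,\dots,\Gamma_n$ be an admissible family of relatively Anosov subgroups. Suppose that:
\begin{enumerate}
\item[(a)] if $p$ is parabolic for $\Gamma_i$ and $\Gamma_j$, then its stabilizers in these groups are commensurable;
\item[(b)] for each $I$, a relatively quasiconvex subgroup of $\Gamma_I$ is separable in $\Gamma_I$ whenever it is generated by finite index subgroups of some (possibly none) of the infinite groups $\Gamma_{I'}$, $I'\supsetneq I$.
\end{enumerate}
Then suitable finite index subgroups $\Gamma_i'<\Gamma_i$ generate a relatively Anosov group, which is Anosov if all $\Gamma_i$ are. It is naturally isomorphic to the quotient of $\Gamma_1'*\dots*\Gamma_n'$ which identifies the two copies of each $\Gamma_i'\cap\Gamma_j'$.
\end{thm}

For pairwise antipodal limit sets, (a) is vacuous and (b) is residual finiteness. Thus Theorem \ref{thm:structure} contains Theorem \ref{thm:DKL} and extends it to relatively Anosov groups.

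One would like to have the criterion with no separability assumption. This is impossible, even for two groups in rank one. In particular, separability cannot be removed from Theorem \ref{thm:DT}.

\begin{thm}\label{thm:counter}
There is an admissible pair of Anosov subgroups $\Gamma_1,\Gamma_2<\SU(3,1)$ such that $\gen{\Gamma_1',\Gamma_2'}$ is nondiscrete for all finite index subgroups $\Gamma_i'<\Gamma_i$.
\end{thm}

Theorem \ref{thm:main} does not follow by iterating Theorem \ref{thm:DT}: the limit set of $\gen{\Gamma_1',\Gamma_2'}$ contains infinitely many translates of $\Lambda_1$ and $\Lambda_2$, whose position relative to $\Lambda_3$ is not controlled. We therefore carry all translates of all $\Lambda_i$ through an induction which absorbs the deepest intersections first. Each step is a ping-pong argument in the tradition of \cite{Ma,DK2,TW}. The use of short double coset representatives follows \cite{DT}, and the description of the limit set is modeled on \cite{Da}. Enlarging a cusp by an amalgam is an idea from \cite{MP}, and double coset separability was used to handle incompatible cusps in \cite{MM}.

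\subsection*{Organization of this paper}
Section \ref{sec:background} fixes definitions and lists the facts we quote. Section \ref{sec:estimates} contains three cocompactness statements. In section \ref{sec:arr} we introduce arrangements, the objects of our induction, and show how to enlarge them. Theorems \ref{thm:main} and \ref{thm:structure} are proved in section \ref{sec:comb}, and Theorem \ref{thm:counter} in section \ref{sec:counter}.

\subsection*{Notations}
\begin{itemize}
\item $C(\tau)$ = the open dense set of flags antipodal to $\tau$
\item $\Gamma_p$ = the stabilizer in $\Gamma$ of a flag $p$
\item $g_k\to(\tau_+,\tau_-)$ = convergence with attracting flag $\tau_+$ and repelling flag $\tau_-$ (section \ref{sec:regular})
\item $L_I=\bigcap_{i\in I}\Lambda_i$
\item $\cS(\xi)$ = the set of sheets of $\cS$ through $\xi$ (section \ref{sec:sheets})
\end{itemize}

\section{Geometric background}\label{sec:background}

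\subsection{Flags and regular sequences}\label{sec:regular}

A subset of $\F$ is \emph{antipodal} if its distinct points are antipodal. Two subsets are \emph{antipodal to each other} if each point of one is antipodal to each point of the other; they are then disjoint.

We use the Pl\"ucker representation, see \cite[\S4]{GW} and \cite[\S3]{GGKW}. Let $\mathfrak n_\tau\subset\mathfrak g$ be the nilradical of the parabolic subalgebra of $\tau\in\F$, let $d=\dim\mathfrak n_\tau$, and let $V\subset\bigwedge^d\mathfrak g$ be the span of the lines $\bigwedge^d\mathfrak n_\tau$. The Killing form induces an invariant symmetric form $\langle\cdot,\cdot\rangle$ on $V$. With a Cartan involution it also induces a Euclidean norm, for which $\|g^{-1}\|=\|g\|$. Let $v_\tau$ be a unit vector in $\bigwedge^d\mathfrak n_\tau$. Flags $\tau,\tau'$ are antipodal exactly when $\langle v_\tau,v_{\tau'}\rangle\ne0$. We metrize $\F$ by $\|v_\tau\wedge v_{\tau'}\|$.

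A sequence $(g_k)$ in $G$ is \emph{regular} (or $P$-divergent) if the ratio of its two largest singular values on $V$ tends to infinity. After extraction we then have
\[
\pm g_k/\|g_k\|\longrightarrow\langle v_{\tau_-},\cdot\rangle\,v_{\tau_+}
\]
for some flags $\tau_\pm$. We write $g_k\to(\tau_+,\tau_-)$, or just $g_k\to\tau_+$. Two consequences are used throughout.
\begin{enumerate}
\item[(D1)] If $g_k\to(\tau_+,\tau_-)$, then $g_k^{-1}\to(\tau_-,\tau_+)$. For compact $D\subset C(\tau_-)$ we have $g_k\tau\to\tau_+$ and $\|g_kv_\tau\|\to\infty$ uniformly in $\tau\in D$, and $\Lip(g_k|_D)\to0$.
\item[(D2)] If the $g_k$-images of a nonempty open set shrink to a flag $\tau$, then $(g_k)$ is regular and, after extraction, $g_k\to\tau$.
\end{enumerate}
For (D2), the vectors $v_{\tau'}$ with $\tau'$ in the open set span $V$. So every limit of $g_k/\|g_k\|$ has image $\mathbb Rv_\tau$.

\subsection{Relatively Anosov subgroups}

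A subgroup $\Gamma<G$ is \emph{regular} if every sequence of distinct elements is regular. The norm is then a proper function on $\Gamma$. For $S\subset\Gamma$, let $\Lambda(S)$ be the compact set of attracting flags of sequences in $S$. A regular group with antipodal limit set is \emph{transverse}. By (D1), it acts on its limit set as a convergence group.

Let $\Gamma$ be transverse. A flag $\xi$ is \emph{conical} for $\Gamma$ if there are $g_k\in\Gamma$ with $g_k\to(\xi,\eta)$ and $g_k^{-1}\xi\to\zeta\ne\eta$. Since $\|g_k^{-1}v_\xi\|=\|g_kv_{g_k^{-1}\xi}\|^{-1}$, we then have
\begin{equation}\label{eq:conical}
\inf_{g\in\Gamma}\|gv_\xi\|=0.
\end{equation}
A flag $p$ is \emph{parabolic} if $\Lambda(\Gamma_p)=\{p\}$, and \emph{bounded parabolic} if moreover $\Gamma_p$ acts cocompactly on $\Lambda(\Gamma)\sm\{p\}$.

We call $\Gamma$ \emph{relatively Anosov} if it is transverse and each limit point is conical or bounded parabolic. For nonelementary groups this is the notion of \cite{KL,ZZ}, by \cite{Ya} and (F4) below. It is convenient to include the elementary ones, namely finite groups, cusp groups and virtually cyclic Anosov groups. These notions do not change on passing to finite index subgroups. We quote the following facts.
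\begin{enumerate}
\item[(F1)] The Anosov groups are the relatively Anosov groups without parabolic points \cite{KLP}.
\item[(F2)] In a transverse group, the limit point of a cusp subgroup is not conical. A relatively Anosov group has finitely many orbits of parabolic points. Both statements are in \cite{Tu}. Hence, if $H<\Gamma$ are both relatively Anosov, a point of $\Lambda(H)$ is conical (parabolic) for $H$ exactly when it is so for $\Gamma$.
\item[(F3)] The relatively Anosov subgroups of a relatively Anosov group $\Gamma$ are its relatively quasiconvex subgroups. If $H,H'$ are two of them, so is $H\cap H'$ \cite{Hr}. A point of $\Lambda(H)\cap\Lambda(H')$ which is conical for $\Gamma$ is conical for $H\cap H'$ \cite[Proposition 3.1]{Yg}.
\item[(F4)] Cusp groups are finitely generated and virtually nilpotent.
\end{enumerate}
By \cite[Theorem 8.1]{ZZ}, the conclusion of (F4) holds for discrete linear groups whose elements have only eigenvalues of modulus one. This applies to the image in $\mathrm{SL}(V)$ of a cusp group with limit point $p$; the kernel is finite. Indeed, let $g$ have infinite order and $gv_p=\lambda v_p$. Then $g$ commutes with $\lim\pm g^k/\|g^k\|=\langle v_p,\cdot\rangle v_p$, which gives $\lambda=\lambda^{-1}$. So $\|g^{k+1}\|/\|g^k\|\to1$, and both $g$ and $g^{-1}$ have spectral radius one.

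\section{Cocompactness estimates}\label{sec:estimates}

\subsection{Short coset representatives}

Let $J<A$ be relatively Anosov. We say that $J$ is \emph{full} in $A$ if $[A_p:J_p]<\infty$ for each parabolic point $p$ of $J$. Let $R(A,J)$ be the set of $a\in A$ of minimal norm in $Ja$. Let $S(A,J)$ be the set of $a\in A\sm J$ of minimal norm in $JaJ$. Writing $R,S$ for these sets, we have
\[
A=JR,\qquad A\sm J=JSJ,\qquad S=S^{-1}\subset R.
\]

\begin{lem}\label{lem:reps}
If $J$ is full in $A$, then $J\Lambda(R)=\Lambda(A)\sm\Lambda(J)$. In particular, $\Lambda(J)=\Lambda(A)$ implies $[A:J]<\infty$.
\end{lem}

\begin{proof}
We first show that $\Lambda(R)$ misses $\Lambda(J)$. Suppose that $a_k\in R$ and $a_k\to(p,\eta)$ with $p\in\Lambda(J)$. For $j\in J$ we have $\|jv_p\|=\lim\|ja_k\|/\|a_k\|\ge1$. By \eqref{eq:conical}, $p$ is parabolic for $J$, hence for $A$. If $\Lambda(A)=\{p\}$, then $[A:J]<\infty$ and $R$ is finite, a contradiction. So $\Lambda(A)$ is infinite.

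After extraction $a_k^{-1}p\to\eta'$. Pick $\zeta\in\Lambda(A)\sm\{\eta,\eta'\}$. Then $a_k\zeta\to p$, and $a_k\zeta\ne p$ for large $k$. By fullness, $a_k\zeta=j_k\omega_k$ with $j_k\in J_p$ and $\omega_k$ in a compact subset of $\Lambda(A)\sm\{p\}$. The $j_k$ leave every finite set, so $\|j_kv_{\omega_k}\|\to\infty$. For $b_k=j_k^{-1}a_k$ we have
\[
\|b_kv_\zeta\|\,\|j_kv_{\omega_k}\|=\|a_kv_\zeta\|\le\|a_k\|\le\|b_k\|.
\]
Thus $\|b_k\|\to\infty$ and $\|b_kv_\zeta\|/\|b_k\|\to0$. After extraction, the repelling flag of $(b_k)$ is not antipodal to $\zeta$, so it equals $\zeta$. Since $b_k^{-1}p=a_k^{-1}p\to\eta'\neq\zeta$, the attracting flag is $p$ by (D1), and $p$ is conical for $A$. This contradicts (F2).

Now let $a_k=j_kr_k\to\xi\notin\Lambda(J)$, with $j_k\in J$ and $r_k\in R$. Suppose that $j_k\to(\tau_+,\tau_-)$ along a subsequence. After extraction, $r_k$ is constant or converges to a point of $\Lambda(R)\subset C(\tau_-)$. In both cases $a_k\to\tau_+\in\Lambda(J)$, a contradiction. So the $j_k$ form a finite set, and $\xi\in J\Lambda(R)$. The last assertion holds because $\Lambda(R)=\emptyset$ forces $R$ to be finite.
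\end{proof}

\subsection{Null families}

An indexed family of sets is \emph{null} if, for each $\epsilon>0$, only finitely many indices give a set of diameter greater than $\epsilon$.

\begin{lem}\label{lem:null}
Let $\Gamma$ be relatively Anosov and let $Z\supset\Lambda(\Gamma)$ be an invariant antipodal set. Let $(Y_\alpha)$ be a null family of nonempty compact subsets of $Z$, indexed equivariantly by a $\Gamma$-set with finitely many orbits.
\begin{enumerate}
\item[(a)] Each neighborhood of $\Lambda(\Gamma)$ contains $Y_\alpha$ for all but finitely many $\alpha$.
\item[(b)] If $q\in Z$ is not conical for $\Gamma$, there is a compact set $D\subset C(q)$ which contains a $\Gamma_q$-translate of every $Y_\alpha$ missing $q$.
\end{enumerate}
\end{lem}

\begin{proof}
There is a finite set $Q\subset Z$ such that every $Y_\alpha$ meets $\Gamma Q$: take one point from one member of each orbit. For $x\in Q$ and distinct $g_k\in\Gamma$, the points $g_kx$ accumulate only on $\Lambda(\Gamma)$, because $x$ lies in $\Lambda(\Gamma)$ or is antipodal to it. Together with nullity this gives (a), and hence (b) when $q\notin\Lambda(\Gamma)$.

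Let $q$ be parabolic. We claim that $\Gamma Q\sm\{q\}\subset\Gamma_qD_0$ for a compact $D_0\subset C(q)$. For $x\in Q\cap\Lambda(\Gamma)$, use the boundedness of $q$. For the other $x\in Q$, put $R=R(\Gamma,\Gamma_q)$. The closure of $Rx$ is $Rx\cup\Lambda(R)$, which lies in $C(q)$ by Lemma \ref{lem:reps}. This proves the claim. So each $Y_\alpha$ missing $q$ has a $\Gamma_q$-translate meeting $D_0$. All but finitely many of these translates lie in a fixed compact neighborhood of $D_0$ in $C(q)$, and the others are compact subsets of $C(q)$.
\end{proof}

\subsection{Intersections in an admissible family}

\begin{lem}\label{lem:int}
In an admissible family, each $\Gamma_I$ is relatively Anosov. Each point of $L_I$ is either conical for $\Gamma_I$ or parabolic for all $\Gamma_i$, $i\in I$. The points of the second kind form finitely many $\Gamma_I$-orbits.
\end{lem}

\begin{proof}
Put $H=\Gamma_I$, and let $p$ be parabolic for all $\Gamma_i$, $i\in I$. We claim that $H_p$ acts cocompactly on $L_I\sm\{p\}$; compare \cite[Proposition 3.3]{Yg}. Choose finite index subgroups $U_i<(\Gamma_i)_p$ in a cusp group $U$, and a compact $D\subset C(p)$ with $\Lambda_i\sm\{p\}\subset U_iD$. A point of $L_I\sm\{p\}$ lies in $\bigcap_iu_iD$ for some $u_i\in U_i$. Only finitely many $u\in U$ satisfy $uD\cap D\neq\emptyset$, so there are finitely many possible arrays $(u_i^{-1}u_j)$. If $(u_i)$ and $(u_i')$ give the same array, then $u_i'u_i^{-1}$ is independent of $i$ and lies in $H_p$. This proves the claim.

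If $H_p$ is finite, then $p$ is isolated in $L_I$. It cannot then lie in $\Lambda(H)$, since an isolated limit point occurs only in an elementary group and has infinite stabilizer. So if $p\in\Lambda(H)$, it is a bounded parabolic point of $H$. By (C2), each $\Gamma_i\cap\Gamma_j$ is therefore relatively Anosov. Applying (F3) inside $\Gamma_i$, we see that $H$ is relatively Anosov, and that a point of $L_I$ which is conical for some $\Gamma_i$, $i\in I$, is conical for $H$.

By (F2), it remains to count the orbits in $L_I\sm\Lambda(H)$. A point $p$ of this set is antipodal to $\Lambda(H)$. So $H_p$ is finite, $p$ is isolated in $L_I$, and $h\mapsto\|hv_p\|$ is proper on $H$. Hence each orbit contains a point $p$ with $\|hv_p\|\ge1$ for all $h\in H$. Suppose that distinct such points $p_k$ converge to $\xi$. Then $\xi$ is not isolated in $L_I$, so $\xi\in\Lambda(H)$. By \eqref{eq:conical}, $\xi$ is parabolic. The claim gives $p_k=h_k\omega_k$, with $h_k\in H_\xi$ leaving every finite set and $\omega_k$ in a compact subset of $C(\xi)$. Then $\|h_k^{-1}v_{p_k}\|=\|h_kv_{\omega_k}\|^{-1}\to0$, a contradiction.
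\end{proof}

\section{Arrangements}\label{sec:arr}

In this section $\Gamma_1,\dots,\Gamma_n$ is an admissible family of infinite relatively Anosov groups.

\subsection{Sheets}\label{sec:sheets}

A \emph{sheet of type $i$} is a pair $s=(i,g\Gamma_i)$ with $g\in G$. The group $G$ acts on sheets, preserving types. The stabilizer of $s$ is $\Gamma_s=g\Gamma_ig^{-1}$, with limit set $\Lambda_s=g\Lambda_i$. For a set $\Pi$ of sheets put
\[
\Gamma_\Pi=\bigcap_{s\in\Pi}\Gamma_s,\qquad L_\Pi=\bigcap_{s\in\Pi}\Lambda_s,\qquad \Pi(\xi)=\{s\in\Pi:\xi\in\Lambda_s\}.
\]
We call $\Pi$ \emph{standard} if it is a $G$-translate of one of the sets $\Pi_I=\{(i,\Gamma_i):i\in I\}$. The sheets of a standard set have distinct types, so $g\Pi=\Pi$ implies $g\in\Gamma_\Pi$.

\begin{defn}
Let $\Delta$ be relatively Anosov and let $\cS$ be a $\Delta$-invariant set of sheets with finitely many orbits. A flag $\xi$ with $\cS(\xi)\ne\emptyset$ is \emph{incomplete} if either $\xi\notin\Lambda(\Delta)$, or $\xi$ is parabolic for $\Delta$ and $\Delta\cap(\Gamma_s)_\xi$ has infinite index in $(\Gamma_s)_\xi$ for some $s\in\cS(\xi)$. The pair $(\Delta,\cS)$ is an \emph{arrangement} if:
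\begin{enumerate}
\item[(A1)] $\Lambda(\Delta)\cup\bigcup_{s\in\cS}\Lambda_s$ is antipodal, and the family $(\Lambda_s)_{s\in\cS}$ is null;
\item[(A2)] for $s\in\cS$, each point of $\Lambda(\Delta)\cap\Lambda_s$ is conical for $\Delta\cap\Gamma_s$, or parabolic for both $\Delta$ and $\Gamma_s$;
\item[(A3)] $\cS(\xi)$ is standard for each incomplete $\xi$.
\end{enumerate}
An arrangement is \emph{full} if no parabolic point of $\Delta$ is incomplete.
\end{defn}

\begin{lem}\label{lem:full}
Let $(\Delta,\cS)$ be a full arrangement.
\begin{enumerate}
\item[(a)] If $\Pi\subset\cS$ is standard, then $J=\Delta\cap\Gamma_\Pi$ is relatively Anosov and full in $\Gamma_\Pi$, and $\Lambda(J)=\Lambda(\Delta)\cap\Lambda(\Gamma_\Pi)$.
\item[(b)] The sets $\cS(\xi)$ with $\xi$ incomplete form finitely many $\Delta$-orbits.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\xi\in\Lambda(\Delta)\cap\Lambda(\Gamma_\Pi)$. If $\xi$ is parabolic for $\Delta$, it is parabolic for $\Gamma_\Pi$ by (A2) and (F2). By fullness $J_\xi$ has finite index in $(\Gamma_\Pi)_\xi$, so $\xi$ is a bounded parabolic point of $J$. If $\xi$ is conical for $\Delta$, it is conical for each $\Delta\cap\Gamma_s$, $s\in\Pi$. This proves (a) when $|\Pi|=1$, and then in general by (F3).

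By (a) and Lemma \ref{lem:reps}, $\Delta\cap\Gamma_s$ acts cocompactly on $\Lambda_s\sm\Lambda(\Delta)$. By Lemma \ref{lem:null}(a), a compact set disjoint from $\Lambda(\Delta)$ meets the limit sets of only finitely many sheets of $\cS$. This gives (b).
\end{proof}

\subsection{Ping-pong for arrangements}

\begin{prop}\label{prop:pp}
Let $(A,\cS_A)$ and $(B,\cS_B)$ be arrangements with $\Pi=\cS_A\cap\cS_B$ finite. Let $J<A\cap B$, and let $S=S^{-1}$ satisfy $JSJ=A\sm J$. Let $K\ne\emptyset$ and $E$ be closures of open subsets of $\F$, antipodal to each other, such that:
\begin{enumerate}
\item[(P1)] $aE\subset K$ for $a\in S$, $bK\subset E$ for $b\in B\sm J$, and $\Lip(a|_E)\Lip(b|_K)\le\frac12$ for all such $a,b$;
\item[(P2)] $\Lambda(A)\sm\Lambda(J)\subset JK$ and $\Lambda(B)\subset E$;
\item[(P3)] for $s\in\cS_A\sm\Pi$ some $J$-translate of $\Lambda_s$ lies in $K$, and for $s\in\cS_B\sm\Pi$ we have $\Lambda_s\subset E$.
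\end{enumerate}
Then $\Delta=\gen{A,B}$ is naturally isomorphic to $A*_JB$, and with $\cS=\Delta(\cS_A\cup\cS_B)$ it forms an arrangement. Moreover:
\begin{enumerate}
\item[(i)] Up to $\Delta$, the parabolic points of $\Delta$ are those of $B$ and those of $A$ outside $A\Lambda(J)$. Such a point has the same stabilizer, and the same sheets through it, in $(\Delta,\cS)$ as in $(B,\cS_B)$, respectively $(A,\cS_A)$.
\item[(ii)] Up to $\Delta$, each incomplete point of $(\Delta,\cS)$ is incomplete for one of the two given arrangements, with the same sheets through it.
\item[(iii)] Suppose that $\cS_A=\Pi$ is standard, and let $\emptyset\neq\Sigma\subset\cS_B$. If $\Sigma\subset\Pi$, then $\Delta\cap\Gamma_\Sigma=\gen{A,B\cap\Gamma_\Sigma}$. If some type occurs in $\Sigma$ but not in $\Pi$, then $\Delta\cap\Gamma_\Sigma=B\cap\Gamma_\Sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: Regularity.} A \emph{normal word} is an expression
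\[
b_0a_1b_1\cdots a_kb_k\quad(k\ge0)\qquad\text{or}\qquad b_0a_1b_1\cdots a_k\quad(k\ge1),
\]
with $b_0\in B$, and $a_i\in S$, $b_i\in B\sm J$ for $i\ge1$. Its \emph{domain} is $K$ in the first case and $E$ in the second. We write $\Lip(w)$ for the Lipschitz constant of $w$ on its domain.

If $E\neq\emptyset$, then (P1) and (D1) give $\Lambda(S^{-1})=\Lambda(S)\subset K$. Hence $\Lip(a|_E)\to0$ as $a$ leaves the finite subsets of $S$. By (P2), the same holds for $\Lip(b|_K)$, $b\in B$. By (P1), $\Lip(w)$ decays exponentially with the length of $w$. Therefore
\begin{equation}\label{eq:lip}
\text{for each $\epsilon>0$, only finitely many normal words $w$ have $\Lip(w)>\epsilon$.}
\end{equation}

If $B=J$, then $\Delta=A$ and Steps 1 and 2 are trivial. Otherwise fix $b\in B\sm J$. For each $g\in A*_JB$, either $g$ or $gb$ is represented by a normal word with domain $K$. By \eqref{eq:lip} and (D2), sequences of distinct elements of $A*_JB$ map to regular sequences. So $\Delta$ is regular, and the kernel of $A*_JB\to\Delta$ is finite. The kernel is then conjugate into $A$ or $B$, hence trivial.

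\medskip\noindent
\emph{Step 2: The limit set.} Take an infinite normal word $b_0a_1b_1\cdots$ and put $g_k=b_0a_1\cdots a_kb_k$. The nested sets $g_kK$ shrink to a point $\xi$, which we call an \emph{end point}. The sets $g_k^{-1}b_0E$ lie in $E$, and their diameters tend to zero. By (D2), after extraction,
\begin{equation}\label{eq:end}
g_k\to(\xi,\eta),\qquad\eta\in E,\qquad g_k^{-1}\xi\to\zeta\in K.
\end{equation}

Every point of $\Lambda(\Delta)$ is an end point or lies in $\Delta\Lambda(A)\cup\Delta\Lambda(B)$. Indeed, it is the limit of sets $w_lK$ for distinct normal words $w_l$. After a diagonal extraction there are two cases. In the first, the letter in each position is eventually constant, and we get an end point. In the second, the $w_l$ share an initial word $g$, possibly empty, and their next letters are pairwise distinct. Then the limit lies in $g\Lambda(A)$ or $g\Lambda(B)$, by (D1).

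\medskip\noindent
\emph{Step 3: The tree.} Let $T$ be the Bass--Serre tree. To a vertex or edge $v=gA$, $gB$, $gJ$ attach, respectively,
\[
\Lambda_v=g\Lambda(A),\ g\Lambda(B),\ g\Lambda(J)\qquad\text{and}\qquad\cS_v=g\cS_A,\ g\cS_B,\ g\Pi.
\]
Put $Z_v=\Lambda_v\cup\bigcup_{s\in\cS_v}\Lambda_s$, an antipodal set. The data of an edge are contained in those of both its endpoints. Let $M_A=JK$ and $M_B=\bigcap_{j\in J}jE$. The edge $e=gJ$ has two \emph{sides}, $M(e,gA)=gM_A$ and $M(e,gB)=gM_B$, which are antipodal to each other. By (P1), $(A\sm J)M_B\subset M_A$ and $(B\sm J)M_A\subset M_B$. So if $e$ and $e'=[v,v']$ are distinct edges at $v$, then
\begin{equation}\label{eq:nest}
M(e',v')\subset M(e,v).
\end{equation}
Let $v$ be an endpoint of $e$, and let $w$ be a vertex in the component of $T\sm e$ containing $v$. Then
\begin{equation}\label{eq:side}
\Lambda_w\sm\Lambda_e\subset M(e,v),\qquad\text{and}\qquad\Lambda_s\subset M(e,v)\ \text{ for }s\in\cS_w\sm\cS_e.
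\end{equation}
For $w=v$ this is (P2) and (P3), and \eqref{eq:nest} gives the general case by induction on the distance.

An infinite normal word determines a ray of $T$ through the edges $e_k=g_kJ$, crossed from $g_kB$ to $g_kA$. By \eqref{eq:nest}, its end point lies in $M(e,v)$ whenever the ray eventually stays in the component of $T\sm e$ containing $v$.

\medskip\noindent
\emph{Step 4: Antipodality.} Let $\xi\in Z_u$ and $\xi'\in Z_w$ be distinct, with the vertices $u,w$ chosen as close as possible. If $u=w$, the points are antipodal. Otherwise let $e,e'$ be the first and last edges from $u$ to $w$. By minimality $\xi\notin Z_e$ and $\xi'\notin Z_{e'}$. So $\xi\in M(e,u)$ and $\xi'\in M(e',w)$, and the points are antipodal by \eqref{eq:nest}.

Let $\xi$ be an end point, so that $\xi\in g_kM_A$ for all $k$. Given a vertex $w$, for large $k$ we have $\Lambda_w\subset g_kM_B$, by \eqref{eq:side} and $\Lambda(J)\subset M_B$. So $\xi$ is antipodal to $\Lambda_w$.

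Next let $s\in\cS_w$. If $s\notin\cS_{e_k}$ for some large $k$, then $\xi$ is antipodal to $\Lambda_s$ in the same way. Otherwise $g_k^{-1}s$ lies in the finite set $\Pi$, so it is constant along a subsequence, starting at $k_0$ say. Along this subsequence $g_kg_{k_0}^{-1}\in\Delta\cap\Gamma_s$. With \eqref{eq:end} we conclude:
\begin{equation}\label{eq:dich}
\text{an end point is either antipodal to $\Lambda_s$ or conical for $\Delta\cap\Gamma_s$.}
\end{equation}
In the second case it belongs to the antipodal set $\Lambda_s$.

Finally, let $\xi'$ be another end point. If the two rays define different ends of $T$, then $\xi'\in g_kM_B$ for large $k$, so $\xi'$ is antipodal to $\xi$. If they define the same end, then $\xi'\in g_ka_{k+1}M_B\subset g_kK$ for all $k$, so $\xi'=\xi$.

This proves the first half of (A1). In particular $\Delta$ is transverse, and end points are conical by \eqref{eq:end}.

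\medskip\noindent
\emph{Step 5: Parabolic points.} Call a vertex $v$ a \emph{home} of $\xi$ if $\xi\in\Lambda_v$ and $\xi\in M(e,v)$ for all edges $e$ at $v$. The points of $\Lambda(B)$ have home $B$, and those of $\Lambda(A)\sm A\Lambda(J)$ have home $A$. So every point of $\bigcup_v\Lambda_v$ has a home $v$. By \eqref{eq:nest} it is unique, hence fixed by $\Delta_\xi$. By \eqref{eq:side}, $\cS(\xi)=\cS_v(\xi)$. This proves (i) and, with \eqref{eq:dich}, also (A2).

We check that parabolic points are bounded. By Steps 2 and 3,
\[
\Lambda(\Delta)\subset\Lambda(B)\cup BK\qquad\text{and}\qquad\Lambda(\Delta)\subset\Lambda(A)\cup AM_B.
\]
The families $(\Lambda(\Delta)\cap bK)_{b\in B}$ and $(\Lambda(\Delta)\cap aM_B)_{aJ\in A/J}$ of compact sets are null, by \eqref{eq:lip}. A parabolic point $p$ with home $B$ lies in no member of the first family, and one with home $A$ lies in no member of the second. Also, $p$ is bounded for its vertex group. By Lemma \ref{lem:null}(b), applied to that group, $\Delta_p$ acts cocompactly on $\Lambda(\Delta)\sm\{p\}$. So $\Delta$ is relatively Anosov.

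\medskip\noindent
\emph{Step 6: Sheets.} If $s\in\cS_u\cap\cS_w$, then $s\in\cS_e$ for every edge $e$ between $u$ and $w$. Otherwise \eqref{eq:side} would put $\Lambda_s$ in both sides of $e$. So the vertices $v$ with $s\in\cS_v$ form a subtree $T_s$. If $T_s\cap T_{s'}=\emptyset$, then $\Lambda_s$ and $\Lambda_{s'}$ lie in opposite sides of an edge between these subtrees. By the Helly property of trees, each finite subset of $\cS(\xi)$ is therefore contained in some $\cS_v(\xi)$.

If $\xi\notin\Lambda(\Delta)$, the sets $\cS_v(\xi)$ are empty or standard, so they have at most $n$ elements. Hence $\cS(\xi)$ is finite and equals $\cS_v(\xi)$ for some $v$. Together with (i), this proves (ii) and (A3).

For $s\in\cS\sm\cS_B$, consider the last edge of the shortest path from $B$ to $T_s$. It shows that $s=ws_0$, where $w$ is a normal word and $s_0$ lies in $\cS_A\sm\Pi$ or $\cS_B\sm\Pi$, according as the domain of $w$ is $K$ or $E$. In the first case we may multiply the last letter of $w$ by an element of $J$. So by (P3) we may assume that $\Lambda_{s_0}$ lies in the domain of $w$. Then $\diam\Lambda_s\le\Lip(w)\diam\Lambda_{s_0}$. Both factors are bounded, and each exceeds a given $\epsilon$ only finitely often. This completes (A1).

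For (iii), note that $A<\Gamma_\Pi$. Let $g\in(\Delta\cap\Gamma_\Sigma)\sm B$. Write $g=wb$, with $w$ a normal word with domain $E$ and $b\in B$. The path from $B$ to $gB$ has edges $w'J$, where $w'$ runs over the nonempty initial words of $w$. Since $\Sigma\subset\cS_B\cap\cS_{gB}$, we get $w'^{-1}\Sigma\subset\Pi$ for all $w'$. This is impossible if $\Sigma$ has a type missing from $\Pi$. If $\Sigma\subset\Pi$, it forces each $w'$ to fix each sheet of $\Sigma$, so all letters of $w$, and $b$, lie in $\Gamma_\Sigma$.
\end{proof}

\subsection{Adding an intersection}

\begin{lem}\label{lem:add}
Let $(\Delta,\cS)$ be a full arrangement. Among the sets $\cS(\xi)$ with $\xi$ incomplete, let $\Pi$ have maximal cardinality. Suppose that $\Lambda(\Gamma_\Pi)\not\subset\Lambda(\Delta)$ and that $J=\Delta\cap\Gamma_\Pi$ is separable in $\Gamma_\Pi$. Then there is a finite index subgroup $A<\Gamma_\Pi$ containing $J$ such that Proposition \ref{prop:pp} applies to $(A,\Pi)$ and $(B,\cS_B)=(\Delta,\cS)$.
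\end{lem}

\begin{proof}
Put $K_0=\Lambda(R(\Gamma_\Pi,J))$. By Lemmas \ref{lem:full} and \ref{lem:reps}, $JK_0=\Lambda(\Gamma_\Pi)\sm\Lambda(\Delta)\neq\emptyset$. The set
\[
W=\Lambda(\Delta)\cup\bigcup_{s\in\cS\sm\Pi}\Lambda_s
\]
is compact by Lemma \ref{lem:null}(a). By maximality of $\Pi$ it is disjoint from $K_0$, hence antipodal to $K_0$. Choose open neighborhoods of $K_0$ and $W$ whose closures $K$ and $E$ are antipodal to each other.

For $b\in\Delta\sm J$ we have $b\Pi\neq\Pi$, so $bK_0\subset W$. By (D1), $bK\subset E$ for all but finitely many $b\in\Delta$. After shrinking $K$, this holds for all $b\in\Delta\sm J$. Also $\lambda=\sup_{b\in\Delta}\Lip(b|_K)$ is finite.

Sequences in $S(\Gamma_\Pi,J)$ have their attracting and repelling flags in $K_0$. So all but finitely many $a\in S(\Gamma_\Pi,J)$ satisfy $aE\subset K$ and $\Lip(a|_E)\le1/(2\lambda)$. By separability, some finite index subgroup $A<\Gamma_\Pi$ contains $J$ and none of the exceptions. The pair $(A,\Pi)$ is an arrangement by (C1) and (F2). Conditions (P1)--(P3) hold with $S=A\cap S(\Gamma_\Pi,J)$.
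\end{proof}

\subsection{Adding a cusp}

Enlarging a cusp creates new sheets through its fixed point, and these may meet one another elsewhere. The next lemma controls how they meet. Part (c) is what makes our induction terminate.

\begin{lem}\label{lem:poly}
Let $U$ be virtually polycyclic, let $U_1,\dots,U_m<U$ have intersection $J$, and let $\Phi\subset U$ be finite. There is a subgroup $B$ containing $J$, generated by finite index subgroups of the $U_i$, with the following properties.
\begin{enumerate}
\item[(a)] If $x,x'\in BU_i$ and $x^{-1}x'\in\Phi$, then $xU_i=x'U_i$. In particular $BU_i\cap\Phi\subset U_i$ and $B\cap\Phi\subset J$.
\item[(b)] If $I\subset\{1,\dots,m\}$, $x_i\in BU_i$, and $x_i^{-1}x_j\in\Phi$ for all $i,j\in I$, then $\bigcap_{i\in I}x_iU_i\neq\emptyset$.
\item[(c)] $\bigcap_{i=1}^mBU_i=B$.
\end{enumerate}
\end{lem}

\begin{proof}
In a virtually polycyclic group, subgroups and products of two subgroups are closed in the profinite topology \cite{LW}. The condition $\bigcap_{i\in I}f_iU_i\ne\emptyset$ says that $(f_i)\in U^I$ lies in the product of the diagonal subgroup with $\prod_{i\in I}U_i$. Hence there is a normal subgroup $N<U$ of finite index such that $NU_i\cap\Phi\subset U_i$ for all $i$, and
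\[
\bigcap_{i\in I}f_iU_iN\neq\emptyset\ \Longrightarrow\ \bigcap_{i\in I}f_iU_i\neq\emptyset\qquad\text{for all $I$ and all }(f_i)\in\Phi^I.
\]
Let $B_1=\bigcap_iNU_i$. Let $B<B_1$ be generated by the groups $B_1\cap U_i$, which contain $J$ and have finite index in $U_i$.

Part (a) holds because $BU_i$ lies in the group $NU_i$. For (b), fix $j\in I$ and put $f_i=x_j^{-1}x_i$. Then $x_j^{-1}\in f_iU_iN$ for all $i\in I$, so the cosets $f_iU_i$ have a common point, and so do the $x_iU_i$. For (c), an element $x$ of the left side lies in $B_1$. If $x=bu$ with $b\in B$ and $u\in U_1$, then $u\in B_1\cap U_1\subset B$.
\end{proof}

\begin{lem}\label{lem:cusp}
Let $q$ be an incomplete point of an arrangement $(\Delta,\cS)$, and put $\Pi=\cS(q)$. Suppose that $q$ is parabolic for each $\Gamma_s$, $s\in\Pi$, and that $\Delta\cap\Gamma_\Pi$ has finite index in $\Gamma_\Pi$. Then there is a cusp group $B$, generated by finite index subgroups of the groups $(\Gamma_s)_q$, $s\in\Pi$, such that:
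\begin{enumerate}
\item[(a)] Proposition \ref{prop:pp} applies to $(A,\cS_A)=(\Delta,\cS)$ and $(B,\cS_B)$, with $\cS_B=B\Pi$ and $J=\Delta_q$;
\item[(b)] for $\xi\ne q$, the set $\cS_B(\xi)$ is a $B$-translate of $\Pi$ or has fewer elements than $\Pi$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The groups.} Since $J$ preserves the standard set $\Pi$, it is a subgroup of $(\Gamma_\Pi)_q$, of finite index by hypothesis. By (C3), there are normal finite index subgroups $U_s^0<(\Gamma_s)_q$ which generate a cusp group $U^0$. Then $J$ normalizes $U^0$, and $JU^0$ is a finite extension of $U^0$, hence a cusp group. By (F4), $J$ is separable in $JU^0$. It has finite index in $\bigcap_sJU^0_s$. So there is a finite index subgroup $U<JU^0$ for which the groups $U_s=U\cap JU_s^0$ have intersection exactly $J$. Choose compact sets $D_s$ with $\Lambda_s\sm\{q\}=U_sD_s$.

\medskip\noindent
\emph{The sets.} The group $J$ is finite or is the stabilizer of a parabolic point, so it is full in $\Delta$. Put $R=R(\Delta,J)$ and $S=S(\Delta,J)$. By Lemma \ref{lem:reps} and (D1), $\Lambda(R)\cup Sq$ is a compact subset of $C(q)$. Let $D$ be given by Lemma \ref{lem:null}(b) for $q$ and the family $(\Lambda_s)_{s\in\cS}$. Let $K\subset C(q)$ be the closure of a nonempty open set containing $\Lambda(R)\cup Sq$, $D$ and all $D_s$.

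Let $E$ be the closure of an open neighborhood of $q$, small enough to be antipodal to $K$. Then $aE\subset K$ for all but finitely many $a\in S$, and for all of them after shrinking $E$. Choose $\lambda>0$ bounding $\Lip(a|_E)$ for $a\in S$. By (D1), the set
\[
\Phi=\{u\in U:\ uK\not\subset E\ \text{ or }\ \Lip(u|_K)>1/(2\lambda)\}
\]
is finite. Let $B$ be given by Lemma \ref{lem:poly}. For $b\in B$ and $s\in\Pi$ we have $\Lambda_{bs}=\{q\}\cup bU_sD_s$.

\medskip\noindent
\emph{The pair $(B,\cS_B)$ is an arrangement.} Condition (A2) is clear, and $q$ is not incomplete for this pair. For fixed $s$, distinct sheets $bs$ give disjoint cosets $bU_s$, so nullity follows from (D1).

Consider two distinct points $xd$ and $x'd'$, with $x\in BU_s$, $x'\in BU_{s'}$, $d\in D_s$ and $d'\in D_{s'}$. If $x^{-1}x'\notin\Phi$, they lie in $xK$ and $xE$. Otherwise Lemma \ref{lem:poly}(a) or (b) gives $y\in xU_s\cap x'U_{s'}$, and both lie in $y(\Lambda_s\cup\Lambda_{s'})$. In either case they are antipodal. This proves (A1).

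Let $\xi\neq q$. Write each $t\in\cS_B(\xi)$ as $t=x_ts_t$, with $s_t\in\Pi$, $x_t\in BU_{s_t}$ and $\xi\in x_tK$. Since $K\cap E=\emptyset$, all $x_t^{-1}x_{t'}$ lie in $\Phi$. By Lemma \ref{lem:poly}(a), the $s_t$ are distinct. By Lemma \ref{lem:poly}(b), there is $y\in\bigcap_tx_tU_{s_t}$, and then $\cS_B(\xi)\subset y\Pi$. This proves (A3). If $\cS_B(\xi)=y\Pi$, then $y\in B$ by Lemma \ref{lem:poly}(c). This proves (b).

\medskip\noindent
\emph{The ping-pong conditions.} All sheets of $\cS_B$ pass through $q$, so $\cS\cap\cS_B=\Pi$. Condition (P1) holds because $B\cap\Phi\subset J$, and (P2) follows from Lemma \ref{lem:reps}. The first half of (P3) holds because $D\subset K$. If $bs\notin\Pi$, then $b\notin U_s$, so $bU_s\cap\Phi=\emptyset$ and $\Lambda_{bs}\subset E$. This is the second half.
\end{proof}

\section{A combination theorem}\label{sec:comb}

\begin{proof}[Proof of Theorem \ref{thm:main}]
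Suppose first that finite index subgroups $\Gamma_i'$ lie in a relatively Anosov group $\Delta$. Then (C1) holds because $\Lambda_i\subset\Lambda(\Delta)$, and (C2) follows from (F2) and (F3). For (C3), take the cusp group $\Delta_p$.

Conversely, let the family be admissible. For finite $\Gamma_i$ we take $\Gamma_i'=1$, so we may assume that all $\Gamma_i$ are infinite. We consider full arrangements $(\Delta,\cS)$ such that
\begin{equation}\label{eq:gen}
\cS=\Delta\,\Pi_{\{1,\dots,n\}}\qquad\text{and}\qquad\Delta=\gen{\Delta\cap\Gamma_1,\dots,\Delta\cap\Gamma_n}.
\end{equation}
The trivial group gives one, by (C1). Lemmas \ref{lem:add} and \ref{lem:cusp} enlarge $\Delta$ by subgroups of $\Delta$-conjugates of the $\Gamma_i$, so they preserve \eqref{eq:gen}.

If there are no incomplete points, then $\Lambda_i\subset\Lambda(\Delta)$ for all $i$. By Lemmas \ref{lem:full}(a) and \ref{lem:reps}, $\Gamma_i'=\Delta\cap\Gamma_i$ then has finite index in $\Gamma_i$, and we are done.

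Otherwise let $m$ be the largest cardinality of a set $\cS(\xi)$ with $\xi$ incomplete. Let $\Pi^1,\dots,\Pi^\nu$ represent the orbits of such sets of cardinality $m$; their number is finite by Lemma \ref{lem:full}(b). We construct a full arrangement satisfying \eqref{eq:gen} which has no incomplete points or has lexicographically smaller $(m,\nu)$. This will finish the proof. Put $\Pi=\Pi^1$. We keep writing $(\Delta,\cS)$ for the current arrangement.

\medskip\noindent
\emph{First stage.} If $\Lambda(\Gamma_\Pi)\not\subset\Lambda(\Delta)$, apply Lemma \ref{lem:add}. This is allowed: for $s\in\Pi$, the group $\Delta\cap\Gamma_\Pi$ is relatively quasiconvex in the QCERF group $\Gamma_s$, hence separable in $\Gamma_\Pi$. If $\Lambda(\Gamma_\Pi)\subset\Lambda(\Delta)$, do nothing. Now $\Delta\cap\Gamma_\Pi$ has finite index in $\Gamma_\Pi$, in the second case by Lemmas \ref{lem:full}(a) and \ref{lem:reps}. By Proposition \ref{prop:pp}(i) and (ii):
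\begin{enumerate}
\item[($\alpha$)] for each incomplete $\xi$, either $|\cS(\xi)|<m$ or $\cS(\xi)$ is a $\Delta$-translate of some $\Pi^j$;
\item[($\beta$)] each incomplete parabolic point of $\Delta$ lies in $\Delta L_\Pi$.
\end{enumerate}

\noindent
\emph{Second stage.} An incomplete point $q\in L_\Pi$ is not conical for $\Gamma_\Pi$, since it would then be conical for $\Delta$. By Lemma \ref{lem:int}, it is parabolic for all $\Gamma_s$, $s\in\Pi$, and such points lie in finitely many orbits of $\Delta\cap\Gamma_\Pi$. By ($\alpha$), $\cS(q)=\Pi$. So we may apply Lemma \ref{lem:cusp} at $q$.

By Proposition \ref{prop:pp}(i), $q$ is then no longer incomplete, and the old parabolic points outside its orbit keep their stabilizers and sheets. Conical points stay conical. Hence ($\beta$) persists, and no point of $L_\Pi$ becomes incomplete. Property ($\alpha$) persists by Proposition \ref{prop:pp}(ii) and Lemma \ref{lem:cusp}(b).

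After finitely many such steps, $L_\Pi$ has no incomplete points. By ($\beta$), the arrangement is full. No translate of $\Pi^1$ equals $\cS(\xi)$ for an incomplete $\xi$, so by ($\alpha$) the pair $(m,\nu)$ has decreased.

If all $\Gamma_i$ are Anosov, the second stage never occurs. By Proposition \ref{prop:pp}(i), the final group has no parabolic points, so it is Anosov.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Run the same induction. By (a), if $q$ is parabolic for all $\Gamma_s$, $s\in\Pi$, then $(\Gamma_\Pi)_q$ has finite index in each $(\Gamma_s)_q$. So $L_\Pi$ has no incomplete points after the first stage, and the second stage never occurs. By Proposition \ref{prop:pp}(ii), each $\cS(\xi)$ with $\xi$ incomplete is then always a $\Delta$-translate of some $\Pi_I$. Hence we may take $\Pi=\Pi_I$ at every step, and no $I$ occurs twice.

Let $A_I<\Gamma_I$ be the group added at the step $I$, if there is one. It is infinite and of finite index. By Proposition \ref{prop:pp}(iii), at every moment $\Delta\cap\Gamma_I$ is generated by the groups $A_{I'}$ with $I'\supset I$ added so far. So (b) provides the separability needed in Lemma \ref{lem:add}.

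It remains to identify the group. Let $\widetilde\Delta$ be the free product of the groups $\Delta\cap\Gamma_i$, with the two copies of each pairwise intersection identified. We show by induction that $\widetilde\Delta\to\Delta$ is an isomorphism. Suppose that it is, and let $\Delta'=A_I*_J\Delta$ be the next group. The natural maps $\Delta\cong\widetilde\Delta\to\widetilde{\Delta'}$ and $A_I\to\widetilde{\Delta'}$ agree on $J$; the second does not depend on the index $i\in I$ used to define it. They give a section of $\widetilde{\Delta'}\to\Delta'$. This section is onto, because $\Delta'\cap\Gamma_i$ equals $\gen{A_I,\Delta\cap\Gamma_i}$ for $i\in I$ and equals $\Delta\cap\Gamma_i$ otherwise.
\end{proof}

\section{The separability hypothesis}\label{sec:counter}

\subsection{Nonseparable subgroups obstruct combination}

\begin{prop}\label{prop:obstruct}
Let $\Gamma<G$ be a torsion-free Anosov subgroup such that some flag is antipodal to $\Lambda(\Gamma)$. Let $H<\Gamma$ be quasiconvex and not separable. Then there is an Anosov subgroup $\Gamma_2\cong H*\mathbb Z$ with $\Gamma\cap\Gamma_2=H$ such that the pair $\Gamma,\Gamma_2$ is admissible, but no finite index subgroups of $\Gamma$ and $\Gamma_2$ generate a discrete group.
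\end{prop}

\begin{proof}
The group $\Gamma$ is not cyclic, so each $\gamma\ne1$ moves some limit point, necessarily to an antipodal one. Thus the analytic function $\tau\mapsto\langle v_\tau,\gamma v_\tau\rangle$ on $\F$ is not identically zero. By Baire's theorem, there is a flag $x$ antipodal to $\Lambda(\Gamma)$ and to all $\gamma x$, $\gamma\neq1$.

Choose $c\in\Gamma\sm H$ in the profinite closure of $H$, and put $y=cx$. Let $g$ be a transvection which is central in the Levi subgroup $G_x\cap G_y$ and has attracting flag $x$ and repelling flag $y$. The pair $\Gamma,\gen g$ is admissible. Let $\cS$ consist of the sheet $(1,\Gamma)$ and the sheets $(2,h\gen g)$, $h\in H$. Their limit sets are pairwise disjoint because $c\notin H$. They form a null family by (D1), and they lie in the antipodal set $\Lambda(\Gamma)\cup\Gamma x$. So $(H,\cS)$ is a full arrangement.

Apply Lemma \ref{lem:add} with $\Pi=\{(2,\gen g)\}$ and $J=1$. We get an Anosov group $\Gamma_2=H*\gen{g^r}$ for some $r\ge1$. Proposition \ref{prop:pp}(iii) gives $\Gamma\cap\Gamma_2=H$. Conditions (A1) and (A2) for the sheet $(1,\Gamma)$ show that the pair $\Gamma,\Gamma_2$ is admissible.

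Let $\Gamma'<\Gamma$ and $\Gamma_2'<\Gamma_2$ have finite index; we may assume they are normal. Write $c=\gamma h$ with $\gamma\in\Gamma'$ and $h\in H$, and choose $l\geq1$ with $g^l\in\Gamma_2'$. Then
\[
f=cg^lc^{-1}=\gamma(hg^lh^{-1})\gamma^{-1}\in\gen{\Gamma',\Gamma_2'}.
\]
The attracting flag of $f$ is $y$. Its repelling flag $c^2x$ is antipodal to $x$, so $f$ does not fix $x$. Hence $f=f_0u$, with $f_0\in G_x\cap G_y$ and $u\ne1$ in the unipotent radical of $G_y$. The elements $g^{kl}fg^{-kl}=f_0\,g^{kl}ug^{-kl}$ of $\gen{\Gamma',\Gamma_2'}$ converge to $f_0$ and differ from it. So this group is not discrete.
\end{proof}

\subsection{A nonseparable subgroup}

We now supply the input for Proposition \ref{prop:obstruct}. It serves here only as a tool, and we claim no priority for it. By \cite{AGM}, such an input can exist only if some hyperbolic group is not residually finite. A group of that kind was constructed in \cite{OA}, but we do not use it. Instead we use the fact, exploited by Serre \cite{Se}, that Galois conjugation preserves profinite fundamental groups but need not preserve discrete ones.

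We recall what is needed from \cite{SGA,St}. Let $X$ be a smooth, geometrically connected projective variety over a finitely generated field $k\subset\mathbb C$, and let $p,q\in X(k)$. The group $\Gal_k=\Gal(\bar k/k)$ acts continuously on the profinite set $\pi(X;p,q)$ of \'etale paths from $p$ to $q$ in $X_{\bar k}$. The action respects composition, $k$-morphisms, and the lifting of paths to finite \'etale covers defined over $k$. The group $\pi(X;p,p)$ is the profinite completion of $\pi_1(X(\mathbb C),p)$, and it acts simply transitively on $\pi(X;p,q)$. Homotopy classes of paths in $X(\mathbb C)$ give a countable set of \emph{topological} elements of $\pi(X;p,q)$.

The proof of the next lemma is Grothendieck's argument for the injectivity of the section map; see \cite{St}.

\begin{lem}\label{lem:galois}
Let $X$ be a curve of positive genus, let $p\ne q$, and let $c\in\pi(X;p,q)$. Then $\sigma c$ is not topological for Haar-almost every $\sigma\in\Gal_k$.
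\end{lem}

\begin{proof}
The exceptional $\sigma$ form countably many cosets of the closed subgroup fixing $c$. So it suffices to show that this subgroup has infinite index. Suppose that $\Gal_{k'}$ fixes $c$ for a finite extension $k'$ of $k$. Let $\iota:X\to\Jac X$ be the Abel--Jacobi embedding with $\iota(p)=0$. For $l\ge1$, lift $\iota_*c$, starting at $0$, through the covering of $\Jac X$ given by multiplication by $l$. The lift ends at a $k'$-rational point $z$ with $lz=\iota(q)$. So $\iota(q)\neq0$ is divisible by every $l$ in $(\Jac X)(k')$. This is impossible, since that group is finitely generated \cite{LN}.
\end{proof}

Let $\mathbb K=\mathbb Q(\sqrt2,i)$. Let $\Gamma<\SU(2,1)$ be a torsion-free finite index subgroup of the special unitary group of $|z_1|^2+|z_2|^2-\sqrt2|z_3|^2$ over the integers of $\mathbb K$. This form is anisotropic over $\mathbb K$. So $\Gamma$ is a cocompact lattice, and $X=\Gamma\backslash\mathbb H^2_{\mathbb C}$ is a smooth projective surface. For the same reason, each $\mathbb K$-rational complex line in $\mathbb H^2_{\mathbb C}$ has cocompact stabilizer in $\Gamma$.

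\begin{prop}\label{prop:dense}
The group $\Gamma$ has a proper quasiconvex subgroup $H$ which is dense in its profinite completion $\widehat\Gamma$.
\end{prop}

\begin{proof}
\emph{Choice of curves.} Let $\gamma_1,\dots,\gamma_r$ be a generating set of minimal size. Abelian subgroups of $\Gamma$ are cyclic, so no two generators commute. For distinct $\gamma,\gamma'\in\{\gamma_j^{\pm1}\}$, the polynomial $\det(z,\gamma z,\gamma'z)$ on $\mathbb C^3$ is nonzero. Indeed, $\gamma$ is loxodromic, so it has three distinct eigenvalues $\mu_1,\mu_2,\mu_3$. In an eigenbasis the polynomial is
\[
(\mu_3-\mu_2)z_2z_3(\gamma'z)_1+(\mu_1-\mu_3)z_1z_3(\gamma'z)_2+(\mu_2-\mu_1)z_1z_2(\gamma'z)_3.
\]
If it vanishes identically, then $\gamma'$ is diagonal, so $\gamma'=\gamma^{-1}$. But in that case it is nonzero by Vandermonde's formula.

Choose a $\mathbb K$-rational point $o\in\mathbb H^2_{\mathbb C}$ at which none of these polynomials vanishes. Let $\ell_j$ be the complex line through $o$ and $\gamma_jo$, and let $\Theta_j<\Gamma$ be its stabilizer. The $2r$ lines $\ell_j$ and $\gamma_j^{-1}\ell_j$ through $o$ are distinct. So there is $\theta>0$ such that rays from $o$ in two different ones make an angle at least $\theta$. Also $\gamma_j\notin\Theta_j$. Hence $o$ and $\gamma_jo$ have distinct images $p_j,q_j$ in the compact curve $X_j=\Theta_j\backslash\ell_j$. The holomorphic map $\phi_j:X_j\to X$ sends both to the image $x$ of $o$. The segment from $o$ to $\gamma_jo$ gives a path $c_j$ from $p_j$ to $q_j$ with $\phi_{j*}c_j=\gamma_j$.

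\medskip\noindent
\emph{Density.} These varieties, maps and points are defined over some finitely generated field $k$. By Lemma \ref{lem:galois}, there is $\sigma\in\Gal_k$ such that, for every $j$, we have $\sigma c_j=t_jc_j$ with $t_j\in\widehat\Theta_j\sm\Theta_j$. Since $\sigma$ acts on $\widehat\Gamma=\pi(X;x,x)$ by a continuous automorphism, the elements
\[
\sigma(\gamma_j)=\phi_{j*}(t_j)\gamma_j
\]
generate a dense subgroup. Given normal subgroups $N_j<\Theta_j$ of finite index, choose $u_j\in\Theta_j$ with the same image as $t_j$ in $\Theta_j/N_j$, and put
\[
H=\gen{N_1,\dots,N_r,\ u_1\gamma_1,\dots,u_r\gamma_r}.
\]
The closure of $N_ju_j\gamma_j$ contains $\sigma(\gamma_j)$. So $H$ is dense in $\widehat\Gamma$, whatever the choice of the $N_j$.

\medskip\noindent
\emph{Quasiconvexity.} Fix $\rho>0$. Since $\Theta_j$ is residually finite and $t_j\notin\Theta_j$, we can choose $N_j$ so that $N_j\sm\{1\}$ and $N_ju_j$ both avoid any given finite subset of $\Theta_j$. As $N_j$ is normal, we can thus arrange that distinct points of $N_jo\cup N_ju_j\gamma_jo\subset\ell_j$ are at distance at least $\rho$.

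On each surface $N_j\backslash\ell_j$ mark the images of $o$ and $u_j\gamma_jo$. Let $Y$ be the union of these surfaces, with all $2r$ marked points identified to a single point. The natural map $Y\to X$ sends $\pi_1(Y)\cong N_1*\dots*N_r*F_r$ onto $H$, where $F_r$ is free of rank $r$.

The universal cover $\widetilde Y$ is a tree of copies of the $\ell_j$, glued at points. The lift $\widetilde Y\to\mathbb H^2_{\mathbb C}$ is isometric on each copy. It sends the $2r$ copies through a gluing point onto a $\Gamma$-translate of our $2r$ lines. So it sends each geodesic to a broken geodesic with angles at least $\theta$, whose segments between consecutive breaks have length at least $\rho$. For $\rho$ large in terms of $\theta$, such paths are uniform quasigeodesics, by the local-to-global principle in negative curvature.

Hence $\pi_1(Y)\to\Gamma$ is a quasiisometric embedding, and it is injective because $\pi_1(Y)$ is torsion-free. So $H$ is quasiconvex and is a nontrivial free product. Since $\Gamma$ is one-ended, $H\ne\Gamma$.
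\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Embed $\SU(2,1)$ in $\SU(3,1)$ in the standard way. Then $\Gamma_1=\Gamma$ is convex cocompact, hence Anosov, and its limit set is a $3$-sphere in $\F=S^5$. In rank one, distinct flags are antipodal. The subgroup $H$ of Proposition \ref{prop:dense} is not separable, so Proposition \ref{prop:obstruct} applies.
\end{proof}

This example depends on complex algebraic geometry, and it leaves the real hyperbolic case undecided.

\begin{ques}
Does Theorem \ref{thm:main} hold without the QCERF hypothesis when $G=\mathrm{SO}_0(d,1)$, $d\ge4$?
\end{ques}

\begin{thebibliography}{GGKW}
\addcontentsline{toc}{section}{References}

\bibitem[Ag]{Ag} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

\bibitem[AGM]{AGM} I.~Agol, D.~Groves and J.~Manning, \emph{Residual finiteness, QCERF and fillings of hyperbolic groups}, Geom. Topol. \textbf{13} (2009), 1043--1073.

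\bibitem[BC]{BC} M.~Baker and D.~Cooper, \emph{A combination theorem for convex hyperbolic manifolds, with applications to surfaces in 3-manifolds}, J. Topol. \textbf{1} (2008), 603--642.

\bibitem[Da]{Da} F.~Dahmani, \emph{Combination of convergence groups}, Geom. Topol. \textbf{7} (2003), 933--963.

\bibitem[DGK]{DGK} J.~Danciger, F.~Gu\'eritaud and F.~Kassel, \emph{Combination theorems in convex projective geometry}, arXiv:2407.09439.

\bibitem[DK1]{DK1} S.~Dey and M.~Kapovich, \emph{Klein--Maskit combination theorem for Anosov subgroups: Free products}, arXiv:2205.03919.

\bibitem[DK2]{DK2} S.~Dey and M.~Kapovich, \emph{Klein--Maskit combination theorem for Anosov subgroups: Amalgams}, arXiv:2301.02354.

\bibitem[DKL]{DKL} S.~Dey, M.~Kapovich and B.~Leeb, \emph{A combination theorem for Anosov subgroups}, arXiv:1805.07374.

\bibitem[DT]{DT} S.~Dey and K.~Tsouvalas, \emph{Anosov representations of amalgams}, arXiv:2504.21802.

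\bibitem[Gi]{Gi} R.~Gitik, \emph{Ping-pong on negatively curved groups}, J. Algebra \textbf{217} (1999), 65--72.

\bibitem[GGKW]{GGKW} F.~Gu\'eritaud, O.~Guichard, F.~Kassel and A.~Wienhard, \emph{Anosov representations and proper actions}, Geom. Topol. \textbf{21} (2017), 485--584.

\bibitem[GW]{GW} O.~Guichard and A.~Wienhard, \emph{Anosov representations: domains of discontinuity and applications}, Invent. Math. \textbf{190} (2012), 357--438.

\bibitem[Hr]{Hr} G.~C.~Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. \textbf{10} (2010), 1807--1856.

\bibitem[KL]{KL} M.~Kapovich and B.~Leeb, \emph{Relativizing characterizations of Anosov subgroups, I}, arXiv:1807.00160.

\bibitem[KLP]{KLP} M.~Kapovich, B.~Leeb and J.~Porti, \emph{Anosov subgroups: dynamical and geometric characterizations}, Eur. J. Math. \textbf{3} (2017), 808--898.

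\bibitem[LN]{LN} S.~Lang and A.~N\'eron, \emph{Rational points of abelian varieties over function fields}, Amer. J. Math. \textbf{81} (1959), 95--118.

\bibitem[LW]{LW} J.~C.~Lennox and J.~S.~Wilson, \emph{On products of subgroups in polycyclic groups}, Arch. Math. \textbf{33} (1979), 305--309.

\bibitem[Ma]{Ma} B.~Maskit, \emph{Kleinian groups}, Grundlehren Math. Wiss. 287, Springer, 1988.

\bibitem[MM]{MM} A.~Minasyan and L.~Mineh, \emph{Quasiconvexity of virtual joins and separability of products in relatively hyperbolic groups}, Algebr. Geom. Topol. \textbf{25} (2025).

\bibitem[MP]{MP} E.~Mart\'inez-Pedroza, \emph{Combination of quasiconvex subgroups of relatively hyperbolic groups}, Groups Geom. Dyn. \textbf{3} (2009), 317--342.

\bibitem[MPS]{MPS} E.~Mart\'inez-Pedroza and A.~Sisto, \emph{Virtual amalgamation of relatively quasiconvex subgroups}, Algebr. Geom. Topol. \textbf{12} (2012), 1993--2002.

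\bibitem[OA]{OA} OpenAI, \emph{A torsion-free hyperbolic group that is not residually finite}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[Se]{Se} J.-P.~Serre, \emph{Exemples de vari\'et\'es projectives conjugu\'ees non hom\'eomorphes}, C. R. Acad. Sci. Paris \textbf{258} (1964), 4194--4196.

\bibitem[SGA1]{SGA} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[St]{St} J.~Stix, \emph{Rational points and arithmetic of fundamental groups}, Lecture Notes in Math. 2054, Springer, 2013.

\bibitem[Tu]{Tu} P.~Tukia, \emph{Conical limit points and uniform convergence groups}, J. Reine Angew. Math. \textbf{501} (1998), 71--98.

\bibitem[TW]{TW} A.~Traaseth and T.~Weisman, \emph{Combination theorems for geometrically finite convergence groups}, arXiv:2305.08011.

\bibitem[Yam]{Ya} A.~Yaman, \emph{A topological characterisation of relatively hyperbolic groups}, J. Reine Angew. Math. \textbf{566} (2004), 41--89.

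\bibitem[Yan]{Yg} W.~Yang, \emph{Limit sets of relatively hyperbolic groups}, arXiv:1009.1647.

\bibitem[ZZ]{ZZ} F.~Zhu and A.~Zimmer, \emph{Relatively Anosov representations via flows I: theory}, arXiv:2207.14737.

\end{thebibliography}

\end{document}
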